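\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\boldsymbol{e}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large A short proof of the local time penalizations\\[2pt]
with random clocks for one-dimensional diffusions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Profeta, Yano and Yano found the limiting behavior of a generalized one-dimensional diffusion weighted by a function of its local time at zero, when the local time is read at an exponential time, a hitting time or an inverse local time. We give a short proof of their four limit theorems under the same hypotheses. It rests on the observation that, for every clock, the approximating densities stay below their limit. In particular, a two-sided inequality reduces the inverse local time at a distant level to the hitting time of that level. Neither excursion theory nor special functions are used.
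\end{abstract}

\section{Introduction}

\subsection{Penalizations}

Let $X$ be a reflected Brownian motion and $L$ its local time at $0$. Roynette, Vallois and Yor \cite{RVY} showed that weighting the law of $X$ by $f(L_{t'})$, normalizing, and letting $t'\to\infty$ produces a measure whose density on $\cF_t$ is proportional to the Az\'ema--Yor martingale \cite{AY}
\[
X_tf(L_t)+\int_0^\infty f(L_t+v)\,\d v .
\]
Extensions to other diffusions require an additional hypothesis, such as the subexponentiality assumed by Salminen and Vallois \cite{SV}.

Profeta, Yano and Yano \cite{PYY} removed such hypotheses by replacing $t'$ with a \emph{clock}, that is, a family of random times going to infinity. The case $f=1_{\{0\}}$ had been treated for some clocks by Yano and Yano \cite{YY}, and the method was later carried over to L\'evy processes by Takeda and Yano \cite{TY} and by Iba and Yano \cite{IY}. This note gives a simpler proof of the main results of \cite{PYY}.

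\subsection{Notations}\label{sec:not}

The setting is that of \cite{PYY,YY}. Let $m:[0,\infty)\to[0,\infty]$ be non-decreasing and right-continuous with $m(0)=0$. For some $0<\ell'\le\ell\le\infty$, it is assumed strictly increasing on $[0,\ell')$, constant and finite on $[\ell',\ell)$, and infinite on $[\ell,\infty)$. Let $X$ be the generalized diffusion in natural scale with speed measure $\d m$, reflected at $0$. Its state space $I$ consists of an interval $I'$ and possibly a trap at $\ell$; see Section~\ref{sec:app}. We put $\pi_0=1/m(\infty)$, with the convention $1/\infty=0$.

We write $\bP_x[\,\cdot\,]$ for expectation and $(\cF_t)$ for the usual augmentation of the filtration of $X$. Let $L^y$ be the local time at $y\in I'$, let $L=L^0$, and set
\[
T_y=\inf\{t\ge0:X_t=y\},\qquad \eta^y_u=\inf\{t\ge0:L^y_t>u\}.
\]
The process $L^y$ is continuous, grows only when $X=y$, and starts to grow at time $T_y$. We use the following standard facts; see \cite{IM} and \cite[Sections 2--4]{YY}.

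\medskip\noindent
(a) Let $r_q$ be the resolvent density with respect to $\d m$, with $r_q(\ell,y)=0$ if $\ell$ is a trap. The local times are normalized so that, for $x\in I$ and $y\in I'$,
\begin{equation}\label{eq:res}
\bP_x\Big[\int_0^\infty \e^{-qt}\,\d L^y_t\Big]=r_q(x,y),\quad
\bP_x[\e^{-qT_y}]=\frac{r_q(x,y)}{r_q(y,y)},\quad
\bP_y[\e^{-q\eta^y_u}]=\e^{-u/r_q(y,y)} .
\end{equation}

\noindent
(b) Put $H(q)=r_q(0,0)$ and $Jg(x)=\int_0^x\d y\int_{(0,y]}g\,\d m$. Let $\phi_q$ and $\psi_q$ solve $\phi_q=1+qJ\phi_q$ and $\psi_q(x)=x+qJ\psi_q(x)$. Then
\begin{equation}\label{eq:green}
r_q(x,y)=r_q(y,x)=\phi_q(x)\{H(q)\phi_q(y)-\psi_q(y)\},\qquad x\le y \text{ in } I',
\end{equation}
and $r_q(0,\cdot)$ is non-increasing. As $q\downarrow0$ we have $H(q)\uparrow\ell$, $qH(q)\to\pi_0$, and
\[
h_q(x):=H(q)-r_q(x,0)\longrightarrow h_0(x):=x-\pi_0\int_0^xm(y)\,\d y ,
\]
where $h_0(x)=x$ if $\pi_0=0$. Moreover $\bP_x(T_0<\infty)=1-x/\ell$.

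\medskip\noindent
(c) Suppose that $\ell'=\ell$ is entrance or natural. Then $X$ is continuous. For $x<a<\ell$ we have $T_a<\infty$ $\bP_x$-a.s.\ and $\bP_x(T_a<T_0)=x/a$, and $T_a\uparrow\infty$ as $a\uparrow\ell$. If $\ell=\infty$, then $X$ is recurrent and $\eta^a_u<\infty$ a.s. Finally, for $a\in I$,
\begin{equation}\label{eq:tanaka}
Z^a_t=X_t\wedge a-L_t+L^a_t\quad\text{is a continuous local martingale.}
\end{equation}
This is Tanaka's formula for reflected Brownian motion, transported by the continuous time change that defines $X$.

\subsection{Main results}

Fix $x\in I$ and a Borel function $f:[0,\infty)\to[0,\infty)$ with $\int_0^\infty f(v)\,\d v<\infty$. To a clock $\tau$, a weight $W\ge0$ and a finite stopping time $T$ we attach
\begin{equation}\label{eq:NM}
N^\lambda_T=\bP_x[W1_{\{T<\tau\}}\mid\cF_T],\qquad
M^\lambda_T=\bP_x[W\mid\cF_T],
\end{equation}
where $\lambda$ stands for the parameter of $(\tau,W)$. We prove that these variables converge in $\cL^1=\cL^1(\bP_x)$. This gives the limits of $\bP_x[FW;T<\tau]$ and $\bP_x[FW]$ for every bounded $\cF_T$-measurable $F$.

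The four theorems below are Theorems 1.1--1.4 of \cite{PYY}, stated in the stronger forms given there as Theorems 2.4, 3.3, 4.5, 4.7 and 4.8.

\medskip\noindent
$1^\circ$) \textbf{The exponential clock.} Let $\ve_q$ be exponential with rate $q$ and independent of $X$. Define
\begin{align*}
N^{h_0,f}_t&=h_0(X_t)f(L_t)+\Big(1-\frac{X_t}{\ell}\Big)\int_0^\infty \e^{-v/\ell}f(L_t+v)\,\d v,\\
M^{h_0,f}_t&=N^{h_0,f}_t+\pi_0\int_0^tf(L_v)\,\d v .
\end{align*}

\begin{Thm}\label{thm:exp}
Let the boundary $\ell'$ be of any type. Take $\tau=\ve_q$ and $W=H(q)f(L_{\ve_q})$, and let $q\downarrow0$.
\begin{enumerate}
\item[(i)] $N^{h_0,f}$ is a supermartingale, and $N^q_T\to N^{h_0,f}_T$ in $\cL^1$ for every finite stopping time $T$.
\item[(ii)] If also $\bP_x[\int_0^Tf(L_v)\,\d v]<\infty$, then $M^q_T\to M^{h_0,f}_T$ in $\cL^1$. This condition holds when $T$ is bounded, and $M^{h_0,f}$ is a martingale.
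\end{enumerate}
\end{Thm}

\noindent
$2^\circ$) \textbf{The hitting time clock.} Define
\[
M^{s,f}_t=X_tf(L_t)+\Big(1-\frac{X_t}{\ell}\Big)\int_0^\infty \e^{-v/\ell}f(L_t+v)\,\d v .
\]

\begin{Thm}\label{thm:hit}
Let $\ell'=\ell$ be entrance or natural. Take $\tau=T_a$ and $W=af(L_{T_a})$, and let $a\uparrow\ell$.
\begin{enumerate}
\item[(i)] $M^{s,f}$ is a supermartingale, and $N^a_T\to M^{s,f}_T$ in $\cL^1$ for every finite stopping time $T$.
\item[(ii)] If $\ell$ is natural, then $M^{s,f}$ is a martingale, and $M^a_T\to M^{s,f}_T$ in $\cL^1$ for every bounded stopping time $T$.
\end{enumerate}
\end{Thm}

\noindent
$3^\circ$) \textbf{The inverse local time clocks.} Here $\tau=\eta^a_u$, and either $a$ or $u$ tends to infinity.

\begin{Thm}\label{thm:a}
Let $\ell'=\ell=\infty$ and $u>0$. Take $W=af(L_{\eta^a_u})$, and let $a\to\infty$.
\begin{enumerate}
\item[(i)] $N^{a,u}_T\to M^{s,f}_T$ in $\cL^1$ for every finite stopping time $T$.
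\item[(ii)] If $\infty$ is natural, then $M^{a,u}_T\to M^{s,f}_T$ in $\cL^1$ for every bounded stopping time $T$.
\end{enumerate}
\end{Thm}

For $a\ge0$ and $0<\beta<\infty$, put $\kappa=\beta/(1+\beta a)$ and
\[
W^{\beta,a}_u=\exp(\kappa u-\beta L_{\eta^a_u}),\qquad
M^{\beta,a}_t=\frac{1+\beta(X_t\wedge a)}{1+\beta a}\exp(-\beta L_t+\kappa L^a_t).
\]
For $a>0$ we also allow $\beta=\infty$ and use the a.s.\ limits of these expressions, namely $\kappa=1/a$ and
\[
W^{\infty,a}_u=\e^{u/a}1_{\{\eta^a_u<T_0\}},\qquad
M^{\infty,a}_t=\frac{X_t\wedge a}{a}\,\e^{L^a_t/a}1_{\{t<T_0\}} .
\]

\begin{Thm}\label{thm:u}
Let $\ell'=\ell=\infty$. Take $W=W^{\beta,a}_u$, and let $u\to\infty$. Then $M^{\beta,a}$ is a martingale, and for every bounded stopping time $T$ both $N^u_T$ and $M^u_T$ converge to $M^{\beta,a}_T$, a.s.\ and in $\cL^1$.
\end{Thm}

\subsection{Comparison with earlier proofs}

In \cite{PYY} one first finds the law of $L_\tau$, then passes to the limit in \eqref{eq:NM}, and then looks for a dominating variable. The law of $L_{\ve_q}$ comes from the master formula of excursion theory, and that of $L_{T_a}$ is deduced from it through a transient limit. The domination for the exponential clock splits into three cases according to the boundary. The longest argument concerns $\eta^a_u$. Excursions away from $a$ show that $L_{\eta^a_u}$ is compound Poisson, its density is expressed by the Bessel functions $I_0$ and $I_1$, and these are estimated uniformly in $a$. The works \cite{TY,IY} also start from excursion computations.

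Here the dominating variable is always the limit itself, so one lemma serves all four theorems. For the exponential clock this is due to the inequality $h_q\le h_0$, which sharpens the bound $h_q(x)\le x$ of \cite{YY} and replaces the three dominations. For Theorem~\ref{thm:a} it is due to the inequalities
\[
\e^{-u/a}N^a_T\le N^{a,u}_T\le M^{s,f}_T ,
\]
which make that theorem a corollary of Theorem~\ref{thm:hit} and replace the whole Bessel analysis. We have not found this reduction in the literature.

Several ingredients are not new. The formulae of Lemma~\ref{lem:memory} are in \cite{PYY}, and obtaining exponential laws of local times from lack of memory is classical. The local martingale in Section~\ref{sec:u} is of the kind used to prove the Ray--Knight theorems \cite[Chapter XI]{RY}. From \cite{PYY} we keep the use of Fatou's lemma, the treatment of the additive term in Theorem~\ref{thm:exp}, the truncation of $f$, and the tail bounds for $T_a$ and $\eta^a_u$. The inequality $af(L_{\eta^a_u})\le M^{s,f}_{\eta^a_u}$ also appears there, where it controls only the event $\{\eta^a_u\le T\}$. All of these steps are proved below, and no result of \cite{PYY} is assumed.

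\subsection{Organization}

Section~\ref{sec:lem} contains two lemmas shared by the clocks. Sections~\ref{sec:exp}, \ref{sec:hit} and \ref{sec:inv} treat the exponential, hitting time and inverse local time clocks. The boundary types are listed in Section~\ref{sec:app}.

\section{Two lemmas common to the clocks}\label{sec:lem}

\subsection{Convergence from below}

Convergence in $\cL^1$ can be tested along sequences, so we let $\lambda$ run through an arbitrary sequence tending to its limit.

\begin{Lem}\label{lem:below}
Suppose that $\tau>0$ a.s.\ for each $\lambda$. Let $N$ be a non-negative progressive process, with $N_0$ a finite constant, such that for every finite stopping time $T$,
\begin{equation}\label{eq:below}
N^\lambda_T\le N_T\quad\text{and}\quad N^\lambda_T\to N_T\qquad \bP_x\text{-a.s.}
\end{equation}
Then, for finite stopping times $S\le T$:
\begin{enumerate}
\item[(i)] $\bP_x[N_T\mid\cF_S]\le N_S$, and $N^\lambda_T\to N_T$ in $\cL^1$;
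\item[(ii)] $\|M^\lambda_T-N^\lambda_T\|_1=\bP_x[W;\tau\le T]\to N_0-\bP_x[N_T]$.
\end{enumerate}
If the limit in {\rm(ii)} is zero for all bounded $T$, then $N$ is a martingale and $M^\lambda_T\to N_T$ in $\cL^1$ for all such $T$.
\end{Lem}

\begin{proof}
Since $\{T<\tau\}\subset\{S<\tau\}$, we have $\bP_x[N^\lambda_T\mid\cF_S]\le N^\lambda_S\le N_S$, and Fatou's lemma gives the inequality in (i). In particular $N_T$ is integrable, so the convergence in \eqref{eq:below} is dominated. For (ii), note that $\bP_x[W;\tau\le T]=\bP_x[N^\lambda_0]-\bP_x[N^\lambda_T]$. The last assertion follows because a supermartingale with constant mean is a martingale.
\end{proof}

\subsection{Clocks without memory}

\begin{Lem}\label{lem:memory}
Let $T$ be a finite stopping time. In the settings of Theorems~\ref{thm:exp} and \ref{thm:hit} respectively, with $x<a<\ell$,
\begin{align}
N^q_T&=\e^{-qT}\Big\{h_q(X_T)f(L_T)+\bP_{X_T}[\e^{-qT_0}]\int_0^\infty\e^{-v/H(q)}f(L_T+v)\,\d v\Big\},\label{eq:Nq}\\
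N^a_T&=1_{\{T<T_a\}}\Big\{X_Tf(L_T)+\Big(1-\frac{X_T}{a}\Big)\int_0^\infty\e^{-v/a}f(L_T+v)\,\d v\Big\}.\label{eq:Na}
\end{align}
\end{Lem}

\begin{proof}
Let $(\tau,\rho)$ be $(\ve_q,H(q))$ or $(T_a,a)$. Then $\bP_0[L_\tau]=\rho$. For $\ve_q$ this is \eqref{eq:res}. For $T_a$ it follows by stopping \eqref{eq:tanaka}, because $L^a=0$ and $0\le X\le a$ up to time $T_a$.

Both clocks restart at any stopping time $S$: given $\cF_S$ and $\{S<\tau\}$, the pair $(X_{S+\cdot},\tau-S)$ has the law of $(X,\tau)$ under $\bP_{X_S}$. Taking $S=\eta^0_v$, for which $\{S<\tau\}=\{L_\tau>v\}$, we get
\[
\bP_0(L_\tau>v+w)=\bP_0(L_\tau>v)\,\bP_0(L_\tau>w).
\]
So $L_\tau$ is exponential with mean $\rho$ under $\bP_0$. Taking $S=T_0$ and writing $p=\bP_y(T_0<\tau)$, we obtain for $l\ge0$
\[
\rho\,\bP_y[f(l+L_\tau)]=\rho(1-p)f(l)+p\int_0^\infty\e^{-v/\rho}f(l+v)\,\d v .
\]
For $\ve_q$ we have $p=\bP_y[\e^{-qT_0}]$ and $\rho(1-p)=h_q(y)$. For $T_a$ and $y<a$ we have $p=1-y/a$ and $\rho(1-p)=y$. Taking $S=T$ finishes the proof.
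\end{proof}

\section{Penalization with an exponential clock}\label{sec:exp}

To apply Lemma~\ref{lem:below} we need only one more inequality.

\begin{Lem}\label{lem:h}
For every $q>0$ we have $h_q\le h_0$ on $I$.
\end{Lem}

\begin{proof}
If $\ell$ is a trap, then $h_q(\ell)=H(q)\le\ell=h_0(\ell)$. On $I'$, formula \eqref{eq:green} and the equations for $\phi_q$ and $\psi_q$ give
\[
h_0-h_q=Jg,\qquad\text{where } g=q\,r_q(0,\cdot)-\pi_0 .
\]
If $\pi_0=0$, then $g\ge0$. If $\pi_0>0$, the process stays in $I'$, so $\int g\,\d m=1-1=0$. As $g$ is non-increasing, this forces $\int_{(0,y]}g\,\d m\ge0$ for all $y$. Thus $Jg\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
(i) As $q\downarrow0$, we have $\e^{-qT}\uparrow1$, $H(q)\uparrow\ell$ and $\bP_y[\e^{-qT_0}]\uparrow1-y/\ell$, while $h_q$ tends to $h_0$ from below. By \eqref{eq:Nq}, condition \eqref{eq:below} holds with $N=N^{h_0,f}$, and Lemma~\ref{lem:below}(i) applies.

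(ii) By the independence of $\ve_q$ and dominated convergence,
\[
M^q_T-N^q_T=qH(q)\int_0^T\e^{-qv}f(L_v)\,\d v\longrightarrow\pi_0\int_0^Tf(L_v)\,\d v\qquad\text{in }\cL^1 .
\]
Bounded stopping times satisfy the integrability condition, since
\[
\bP_x\Big[\int_0^tf(L_v)\,\d v\Big]\le\e^t\,\bP_x[f(L_{\ve_1})]<\infty
\]
by \eqref{eq:Nq} at time $0$. Hence $M^{h_0,f}$ is an $\cL^1$ limit of martingales, and so is a martingale.
\end{proof}

\section{Penalization with a hitting time clock}\label{sec:hit}

For this clock the convergence is monotone, and the nature of the boundary matters only for the martingale property.

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
(i) By \eqref{eq:Na}, $N^a_T\uparrow M^{s,f}_T$ as $a\uparrow\ell$. So Lemma~\ref{lem:below} applies with $N=M^{s,f}$.

(ii) We claim that $a\,\bP_x(T_a\le t)\to0$ for each $t$. This is clear if $\ell<\infty$, because $T_a\uparrow\infty$. If $\ell=\infty$, then \eqref{eq:res} and \eqref{eq:green} give
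\[
a\,\bP_x(T_a\le t)\le\e^t\phi_1(x)\,\frac{a}{\phi_1(a)} .
\]
The function $\phi_1\ge1$ is convex and strictly increasing, so $\phi_1(y)\ge cy$ for some $c>0$. Its right derivative at $a$ is therefore at least $c\int_{(0,a]}y\,\d m(y)$, which tends to infinity because $\infty$ is natural. Hence $\phi_1(a)/a\to\infty$, and the claim follows.

Let $T$ be bounded. If $f$ is bounded, the claim gives $\bP_x[W;T_a\le T]\to0$, so $\bP_x[M^{s,f}_T]=M^{s,f}_0$ by Lemma~\ref{lem:below}(ii). Applying this to $f\wedge n$ and using monotone convergence, we get the same equality for general $f$. The last assertion of Lemma~\ref{lem:below} now gives (ii).
\end{proof}

\section{Penalization with inverse local time clocks}\label{sec:inv}

Throughout this section $\ell'=\ell=\infty$ and $\eta=\eta^a_u$ with $u>0$. Thus $0<\eta<\infty$, $X_\eta=a$ and $L^a_\eta=u$. We fix the level first, since this case supplies the one probability needed for the other.

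\subsection{Fixed level and large local time}\label{sec:u}

\begin{proof}[Proof of Theorem~\ref{thm:u}]
First let $\beta<\infty$. Put $Y=1+\beta(X\wedge a)$ and $E=\exp(-\beta L+\kappa L^a)$. We have $Y=1$ on the support of $\d L$ and $\kappa Y=\beta$ on the support of $\d L^a$. By \eqref{eq:tanaka} and the product rule,
\[
\d(YE)=E\{\beta(\d Z^a+\d L-\d L^a)-\beta Y\d L+\kappa Y\d L^a\}=\beta E\,\d Z^a .
\]
So $M^{\beta,a}$ is a local martingale. It is bounded by $\e^{\kappa u}$ up to time $\eta$, and at time $\eta$ it equals $W=W^{\beta,a}_u$. Optional stopping gives, for every finite stopping time $T$,
\begin{equation}\label{eq:exact}
M^u_T=M^{\beta,a}_{T\wedge\eta},\qquad N^u_T=M^{\beta,a}_T1_{\{T<\eta\}} .
\end{equation}
For $a>0$, these identities extend to $\beta=\infty$ by bounded convergence. Since $\eta\uparrow\infty$ as $u\to\infty$, they give the a.s.\ convergences, as well as \eqref{eq:below} with $N=M^{\beta,a}$.

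By the first formula of \eqref{eq:res} and dominated convergence, $r_q(a,a)\to0$ as $q\to\infty$. Choose $q$ with $1/r_q(a,a)>\kappa$. If $T\le t$, the strong Markov property at $T_a$ and the last formula of \eqref{eq:res} give
\[
\bP_x[W;\eta\le T]\le\e^{\kappa u+qt}\,\bP_x[\e^{-q\eta}]\le\e^{\kappa u+qt-u/r_q(a,a)}\longrightarrow0\qquad(u\to\infty).
\]
Lemma~\ref{lem:below} completes the proof.
\end{proof}

Taking $x=a>0$, $\beta=\infty$ and $T=0$ in \eqref{eq:exact}, we obtain
\begin{equation}\label{eq:atom}
\bP_a(\eta^a_u<T_0)=\e^{-u/a}.
\end{equation}

\subsection{Fixed local time and distant level}

By \eqref{eq:atom}, when $a$ is large the process is unlikely to visit $0$ between $T_a$ and $\eta$. The two clocks then read the same local time, and this gives a lower bound. The supermartingale $M^{s,f}$ gives the matching upper bound.

\begin{Lem}\label{lem:squeeze}
For $a>x$ and every finite stopping time $T$,
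\[
\e^{-u/a}N^a_T\le N^{a,u}_T\le M^{s,f}_T\qquad\bP_x\text{-a.s.}
\]
\end{Lem}

\begin{proof}
Let $G$ be the event that $X$ does not visit $0$ during $[T_a,\eta]$. Since $L^a_{T_a}=0$, the strong Markov property and \eqref{eq:atom} show that $G$ is independent of $\cF_{T_a}$ and has probability $\e^{-u/a}$. On $G$ we have $L_\eta=L_{T_a}$, so
\[
af(L_\eta)1_{\{T<\eta\}}\ge af(L_{T_a})1_{\{T<T_a\}}1_G .
\]
For $B\in\cF_T$, the event $B\cap\{T<T_a\}$ belongs to $\cF_{T_a}$. Integrating over $B$ therefore gives the lower bound.

Since $X_\eta=a$, we have $af(L_\eta)\le M^{s,f}_\eta$, and hence $af(L_\eta)1_{\{T<\eta\}}\le M^{s,f}_{T\vee\eta}$. We saw in Section~\ref{sec:hit} that Lemma~\ref{lem:below}(i) holds for $M^{s,f}$. Thus
\[
N^{a,u}_T\le\bP_x[M^{s,f}_{T\vee\eta}\mid\cF_T]\le M^{s,f}_T . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
As $a\to\infty$, we have $\e^{-u/a}N^a_T\to M^{s,f}_T$ a.s. By Lemma~\ref{lem:squeeze}, the variables $N^{a,u}_T$ satisfy \eqref{eq:below} with $N=M^{s,f}$, which proves (i). If $\infty$ is natural, Theorem~\ref{thm:hit}(ii) gives $\bP_x[M^{s,f}_T]=M^{s,f}_0$ for bounded $T$. The last assertion of Lemma~\ref{lem:below} then proves (ii).
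\end{proof}

\begin{Rem}
This proof uses only that $\e^{-u/a}\to1$. Theorem~\ref{thm:a} therefore remains true when $u=u(a)>0$ varies with $a$, provided that $u(a)/a\to0$.
\end{Rem}

\section{Appendix: the boundary types}\label{sec:app}

The terminology is Feller's, as refined in \cite[Section 2]{YY}. Whenever $\ell\in I$, the point $\ell$ is a trap. If $\pi_0>0$, then $\ell=\infty$ and $I=I'$.

\begin{center}
\begin{tabular}{l|l|l|l}
Type of $\ell'$ & Parameters & $I'$ & $I$\\ \hline
regular-reflecting & $\ell'<\ell=\infty$ & $[0,\ell']$ & $I'$\\
regular-elastic & $\ell'<\ell<\infty$ & $[0,\ell']$ & $I'\cup\{\ell\}$\\
regular-absorbing or exit & $\ell'=\ell<\infty$, accessible & $[0,\ell)$ & $I'\cup\{\ell\}$\\
entrance & $\ell'=\ell=\infty$, $\int y\,\d m(y)<\infty$ & $[0,\infty)$ & $I'$\\
natural (types 1 and 2) & $\ell'=\ell=\infty$, $\int y\,\d m(y)=\infty$ & $[0,\infty)$ & $I'$\\
natural (type 3) & $\ell'=\ell<\infty$, inaccessible & $[0,\ell)$ & $I'$
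\end{tabular}
\end{center}

\end{document}
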